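\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\les}{\lesssim}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bra}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
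\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Large solutions of the kinetic derivative NLS]{Failure of modified scattering and finite-time blow-up for the kinetic derivative NLS on $\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Small localized solutions of the kinetic derivative nonlinear Schr\"odinger equation are global, decay like $t^{-1/2}$ and exhibit modified scattering, for either sign of the non-local term. We show that this picture breaks down for large Schwartz data, again for either sign. In the dissipative case we construct global solutions whose asymptotic velocity distribution has a singular part. They violate the linear decay rate in every $L^p$ with $p>2$, and no phase correction gives them an asymptotic profile. In the opposite case we construct solutions whose $L^2$ norm becomes infinite in finite time, with any prescribed compact blow-up set. Both results come from an infinite sequence of energy exchanges between wave packets, caused by the Hilbert transform.
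\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the kinetic derivative nonlinear Schr\"odinger equation
\begin{equation}\label{kdnls}
\left\{\begin{aligned}
i\p_tu+\p_x^2u&=i\alpha\p_x\big[|u|^2u\big]+i\beta\p_x\big[\cH(|u|^2)u\big],\qquad t>0,\ x\in\R,\\
u(0,x)&=\phi(x).
\end{aligned}\right.
\end{equation}
Here $\alpha,\beta\in\R$, and $\cH$ is the Hilbert transform, with symbol $-i\sgn\xi$. The equation describes Alfv\'en waves interacting with resonant particles \cite{MW}. Its solutions satisfy
\begin{equation}\label{mass}
\frac d{dt}\|u(t)\|_{L^2}^2=\beta\big\||\p_x|^{1/2}(|u(t)|^2)\big\|_{L^2}^2,
\end{equation}
so mass is lost if $\beta<0$ and gained if $\beta>0$.

For $\beta=0$ the equation is integrable. It is globally well-posed for data of any size, by Bahouri and Perelman \cite{BP} in $H^{1/2}$ and by Harrop-Griffiths, Killip, Ntekoume and Vi\c{s}an \cite{HKNV} in $L^2$. For $\beta<0$, global weak solutions go back to Rial \cite{Rial}. Kishimoto and Tsutsumi \cite{KT} found that on the torus the equation is parabolic if $\beta<0$ and ill-posed if $\beta>0$. On the line, Kishimoto and Lee \cite{KL1} proved local well-posedness in $H^2$ for both signs, and global well-posedness for $\beta<0$. In \cite{KL2} they showed, for both signs, that small data in $H^2\cap H^{1,1}$ give global solutions with
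\begin{equation}\label{modscat}
\|u(t)\|_{L^\infty}\les t^{-\frac12},\qquad u(t,x)\approx(2t)^{-\frac12}e^{iS(t,x)}W\Big(\frac x{2t}\Big)\quad(t\to\infty),
\end{equation}
where the real phase $S$ contains a logarithmic correction.

This leaves two basic questions about large data. Does \eqref{modscat} hold for all localized solutions when $\beta<0$? Are all solutions global when $\beta>0$? There is good reason to expect a positive answer to the first. Indeed, \eqref{mass} and the Gagliardo--Nirenberg inequality place every solution in $L^6((0,\infty)\times\R)$, which rules out solitary waves. We prove that both answers are negative.

\begin{thm}\label{thm:scat}
Let $\alpha\in\R$ and $\beta<0$. There exists $\phi\in\cS(\R)$ whose global solution $u$ satisfies
\[
t\,|u(t,ty)|^2\,dy\rightharpoonup\mu\qquad(t\to\infty),
\]
where the finite measure $\mu$ has a nonzero singular part with respect to Lebesgue measure. Consequently,
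\begin{equation}\label{nodecay}
\lim_{t\to\infty}t^{\frac12-\frac1p}\|u(t)\|_{L^p}=\infty\qquad\text{for every }2<p\le\infty,
\end{equation}
and for every $W\in L^2$ and every real measurable $S$,
\begin{equation}\label{noscat}
\liminf_{t\to\infty}\Big\|u(t,x)-(2t)^{-\frac12}e^{iS(t,x)}W\Big(\frac x{2t}\Big)\Big\|_{L^2_x}>0.
\end{equation}
Moreover, $\phi$ can be taken arbitrarily small in any prescribed unweighted space $H^N$.
\end{thm}

\begin{thm}\label{thm:blow}
Let $\alpha\in\R$, $\beta>0$, and let $K\subset\R$ be nonempty and compact. There exist $T\in(0,\infty)$ and a solution $u\in C([0,T),\cS(\R))$ of \eqref{kdnls} such that
\[
\lim_{t\uparrow T}\|u(t)\|_{L^2}=\infty.
\]
The blow-up set is exactly $K$: as $t\uparrow T$, $u(t)$ converges in $C^\infty(\R\setminus K)$ and is unbounded in $L^2(O)$ for every open set $O$ meeting $K$.
\end{thm}

\begin{rem}
Together with \cite{BP,KL1}, Theorem \ref{thm:blow} shows that \eqref{kdnls} is globally well-posed in $H^2(\R)$ if and only if $\beta\le0$. Smooth blow-up solutions are known for the related Calogero--Moser equation \cite{KKK}. There the mass is conserved and the singularity is a concentrating soliton.
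\end{rem}

\begin{rem}
Theorem \ref{thm:scat} comes from a general instability. Take any solution that has the behavior \eqref{modscat} in the smooth sense of Definition \ref{def:reg}, with $\sup_\xi\frac12|\beta|\xi|W(\xi)|^2>N\ge2$. Its data are then a limit, in $H^N\cap\bra x^{-N}L^2$, of Schwartz data for which $\mu$ has a singular part (Proposition \ref{prop:instab}). We do not claim that the behavior in either theorem is generic.
\end{rem}

\begin{rem}
For the defocusing cubic NLS, modified scattering holds for localized data of any size \cite{DZ}. Chen \cite{Chen} recently constructed data with $x\phi\notin L^2$ for which the standard logarithmic phase correction fails. He also proved that the rescaled modulus converges strongly for all $L^2$ data. In Theorem \ref{thm:scat} the data are Schwartz, and it is the modulus that has no strong limit.
\end{rem}

The mechanism behind both theorems is as follows. A small wave of frequency $\xi$ that overlaps a wave $u$ of frequency $\xi_0$ grows at the rate
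\[
\beta\,\xi\,\sgn(\xi-\xi_0)\,|u|^2 .
\]
This type of energy transfer is known in plasma physics as nonlinear Landau damping \cite{IT,MW}. It also underlies the parabolic effect in \cite{KT}.

Let $\beta<0$. High frequencies are then absorbed by low ones. We superpose infinitely many packets of infinite total mass, each of which is absorbed by its predecessors. The resulting solution is Schwartz for positive times, and time reversal gives Theorem \ref{thm:blow}.

Still with $\beta<0$, a wave with $0<\xi<\xi_0$ is amplified. Suppose that $|u|^2\approx t^{-1}\rho(x/t)$, and launch a small packet from $x=2k\gg1$ with velocity $y>0$. It is slightly slower than the radiation that overtakes it. Between the times $k$ and $k^2$ it therefore gains the factor $k^{A(y)}$, where $A(y)=\frac12|\beta|y\rho(y)$. Around time $k^2$ the interference pattern freezes, and $\rho(y)$ is multiplied by a function of period $2\pi/k$ and mean one. We repeat this step, much as one builds a Riesz product. As $A$ grows, the packets required become small in more and more Schwartz seminorms.

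Several ideas are borrowed. Cascades of oscillating layers, each amplified by the previous ones, were developed for fluids by C\'ordoba, Mart\'inez-Zoroa and Zheng; see \cite{CMZ,CFM}. Successive insertion of distant packets appears in \cite{Chen}. Solving from the singular time follows Merle \cite{Merle}; see \cite{CHM} for prescribed compact blow-up sets. We use weakly nonlinear geometric optics \cite{JMR}, and Grenier's device \cite{Grenier} of compensating a crude energy estimate by a high-order approximation. The sign in \eqref{E0} below was observed in \cite{KL1} and in earlier work cited there.

Section \ref{sec:prelim} contains the energy estimates, and Section \ref{sec:abs} gives the inductive step for Theorem \ref{thm:blow}. Section \ref{sec:rays} prepares the long-time analysis, and Section \ref{sec:amp} gives the inductive step for Theorem \ref{thm:scat}. The iterations are carried out in Section \ref{sec:main}.

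\subsection*{Notations}
\noindent$\bullet$ We write $\|\cdot\|=\|\cdot\|_{L^2}$ and $\bra x=(1+x^2)^{1/2}$. All constants may depend on $\alpha$ and $\beta$.

\noindent$\bullet$ For integers $q\ge1$, $\|f\|_{\Sigma^q}^2=\|\p^qf\|^2+\|\bra x^qf\|^2$. This norm is equivalent to $\|(x^2-\p^2)^{q/2}f\|$, so the usual interpolation inequalities hold.

\noindent$\bullet$ We put $\cL=\alpha+\beta\cH$ and $\cN(u)=\cL(|u|^2)u$, so that \eqref{kdnls} reads $\p_tu=i\p_x^2u+\p_x\cN(u)$. We also set
\[
\Gamma[u]=\|\p_x\cL(|u|^2)\|_{L^\infty}+\|u\|_{L^\infty}\|\p_xu\|_{L^\infty}.
\]

\noindent$\bullet$ For a large parameter $k$, the symbol $k^{o(1)}$ denotes a quantity bounded by $C_\eta k^\eta$ for every $\eta>0$, and $O(k^{-\infty})$ one bounded by $C_Mk^{-M}$ for every $M$.

\section{Preliminaries}\label{sec:prelim}

\emph{We assume $\beta<0$ until the last paragraph of the paper.} The only result on \eqref{kdnls} that we import is \cite[Theorems 1.1 and 1.2]{KL1}. It states that every $\phi\in H^2$ gives a unique solution in $C([0,\infty),H^2)$, which depends continuously on $\phi$ on bounded time intervals, and that $H^\infty$ regularity persists.

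\subsection{Energy estimates}

\begin{lemma}\label{lem:energy}
Let $f,w,u\in\cS$, let $V\in W^{1,\infty}$ be real, let $q\ge2$, and put $X=\|\bra x^qu\|$. Then
\begin{gather}
\re\big\langle\p_x[Vw+f\cL(2\re\bar fw)],w\big\rangle\le C\big(\|V_x\|_{L^\infty}+\|f\|_{L^\infty}\|f_x\|_{L^\infty}\big)\|w\|^2,\label{E0}\\
\re\big\langle\p_x^{q+1}\cN(u),\p_x^qu\big\rangle\le C_q\Gamma[u]\,\|\p_x^qu\|^2,\label{E1}\\
\re\big\langle iu_{xx}+\p_x\cN(u),\bra x^{2q}u\big\rangle\le\Gamma[u]X^2+C_q\big(1+\|\cL(|u|^2)\|_{L^\infty}\big)X^{2-\frac1q}\|u\|_{H^q}^{\frac1q}.\label{E2}
\end{gather}
\end{lemma}

\begin{proof}
With $r=2\re\bar fw$, the left side of \eqref{E0} equals
\[
\tfrac12\int V_x|w|^2+\tfrac\beta2\big\||\p_x|^{1/2}r\big\|^2+\int\cL r\,\re(f_x\bar w),
\]
and the middle term is nonpositive.

For \eqref{E1}, apply \eqref{E0} with $f=u$, $w=\p^qu$ and $V=\cL(|u|^2)$. The remaining terms are $qV_x\p^qu$ and $\p^{j_1}u\,\cL(\p^{j_2}\bar u\,\p^{j_3}u)$, where $j_1+j_2+j_3=q+1$, $j_1<q$ and $j_2,j_3\le q$. The Gagliardo--Nirenberg inequalities for $u$ and for $u_x$ give
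\[
\|\p^ju\|_{L^{2/\vartheta}}\les\|u\|_{L^\infty}^{1-j+(q-1)\vartheta}\|u_x\|_{L^\infty}^{j-q\vartheta}\|\p^qu\|^\vartheta,\qquad\frac{(j-1)_+}{q-1}\le\vartheta\le\frac jq.
\]
We can choose admissible exponents with $\vartheta_1+\vartheta_2+\vartheta_3=1$. Since $\vartheta_1<1$, the operator $\cL$ acts on an $L^p$ space with $2\le p<\infty$, and H\"older's inequality gives \eqref{E1}.

Finally, \eqref{E2} follows from integration by parts and
\[
\|\bra x^{q-1}u\|+\|\bra x^{q-1}u_x\|\les X^{1-1/q}\|u\|_{H^q}^{1/q},
\]
which is obtained by interpolating on unit intervals and summing.
\end{proof}

Using \eqref{E2} with the weights $\bra x/\bra{\eta x}$ and letting $\eta\to0$, we see that Schwartz data give solutions in $C([0,\infty),\cS)$. All solutions below take values in $\cS$. For differences we use
\begin{equation}\label{diff}
\cN(u)-\cN(\tilde u)=Vw+f\cL(2\re\bar fw),\quad w=u-\tilde u,\quad f=\tfrac12(u+\tilde u),\quad V=\tfrac12\cL(|u|^2+|\tilde u|^2).
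\end{equation}

\begin{lemma}\label{lem:stab}
For each $q\ge2$ there is $C_q$ with the following property. Let $L\ge2$, let $I=[t_0,t_1]$ with $|I|\le L$, and let $u$ be a solution with $\|u(t_0)\|_{\Sigma^{2q}}\le L$.

{\rm(i)} If $\int_I\Gamma[u]\le1+\log L$, then $\sup_I\|u\|_{\Sigma^{2q}}\le L^{C_q}$.

{\rm(ii)} Suppose that $\tilde u\in C^1(I,\cS)$ satisfies $\sup_I\|\tilde u\|_{\Sigma^{2q}}\le L$, $\int_I\Gamma[\tilde u]\le\log L$ and
\[
\sigma:=\|(u-\tilde u)(t_0)\|+\int_I\|\tilde u_t-i\tilde u_{xx}-\p_x\cN(\tilde u)\|\,dt\le L^{-C_q}.
\]
Then $\sup_I\|u-\tilde u\|_{\Sigma^q}\le\sigma^{1/3}$ and $\int_I\Gamma[u]\le1+\int_I\Gamma[\tilde u]$.
\end{lemma}

\begin{proof}
For (i), apply Gronwall's lemma with \eqref{mass} and \eqref{E1}, and then with \eqref{E2}.

For (ii), as long as $\|u-\tilde u\|_{H^2}\le cL^{-2}$, both $\Gamma[u]$ and the coefficient in \eqref{E0} corresponding to \eqref{diff} are within $1/L$ of $\Gamma[\tilde u]$. Hence (i) applies, and $\|u-\tilde u\|\le L^C\sigma$. Interpolation gives $\|u-\tilde u\|_{\Sigma^q}\le L^C\sigma^{1/2}$. After enlarging $C_q$, this closes the continuity argument.
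\end{proof}

\subsection{Oscillating functions}\label{ss:osc}
By Plancherel's theorem,
\begin{equation}\label{hilb}
\|\cH(ge^{i\xi x})+i\sgn(\xi)\,ge^{i\xi x}\|_{H^j}\les|\xi|^{-l}\|g\|_{H^{j+l}}.
\end{equation}
Let $\varphi$ be affine in the space variable, with slope $\varphi'=\pm k$, and let $U=\sum a_me^{im\varphi}$ be a finite sum. We call $a_m$ its mode $m$. Expand $|U|^2$ in powers of $e^{i\varphi}$. Apply $\cL$ to mode $0$, multiply each mode $m\neq0$ by $\alpha-i\beta\sgn(m\varphi')$, and multiply the result by $U$. We denote the outcome by $\sum\cN_m(U)e^{im\varphi}$. If all Sobolev norms of the $a_m$ are $k^{o(1)}$, then by \eqref{hilb} it differs from $\cN(U)$ by $U$ times a function that is $O(k^{-\infty})$ in every $H^j$.

\section{Absorption of high frequencies}\label{sec:abs}

Fix a nonempty compact set $K$, and put $K_n=\{x:\dist(x,K)\le4^{-n}\}$ and $k_n=e^{n!}$. Choose smooth $0\le\chi_n\le1$ such that $\chi_n=1$ on $K_n$, $\chi_n=0$ where $\dist(x,K)\ge2\cdot4^{-n}$, and $|\p^l\chi_n|\le C_l4^{nl}$. Let $\Pi_n$ be the spectral projection of $x^2-\p_x^2$ onto $[0,k_n^4]$.

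Let $k_{n+1}^{-1}\le T\le1$. We say that a solution on $[0,T]$ with data $\phi$ is \emph{of level $n$} if
\begin{equation}\label{level}
\Pi_n\phi=\phi,\qquad\|\phi\|\le k_n,\qquad\|\phi-n!\,\chi_ne^{ik_nx}\|_{L^\infty}\le\frac{n!}2,\qquad\int_0^T\Gamma[u]\,dt\le n^4.
\end{equation}

\begin{prop}\label{prop:abs}
For every $q\ge2$ there is $n(q)$, independent of $T$, with the following property. If $n\ge n(q)$, $k=k_{n+1}$, and $u$ is of level $n$, then there is a solution $u'$ of level $n+1$ such that
\[
\sup_{1/k\le t\le T}\|u'-u\|_{\Sigma^q}+\sup_{0\le t\le1/k}\|u'-u\|_{H^q(\R\setminus K_n)}+\|u(1/k)-u(0)\|\le k^{-1/4}.
\]
\end{prop}

\subsection{Setup}
All estimates in this section are uniform over solutions of level $n$. Since $k_n=k^{1/(n+1)}$, \eqref{level} and Lemma \ref{lem:stab}(i) show that every $\Sigma^j$ norm of $u$ is $k^{o(1)}$ on $[0,T]$. By the equation,
\begin{equation}\label{frozen}
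\|u(t)-\phi\|_{\Sigma^j}\le k^{-1+o(1)}\qquad(0\le t\le1/k).
\end{equation}
Put $\tau=kt\in[0,1]$ and $\varphi=kx-k^2t$. Insert $U=\sum a_m(\tau,x)e^{im\varphi}$ into the equation and divide by $k$. Up to the error in Section \ref{ss:osc}, the residual $\cR(U)$ has modes
\[
\cR_m=ik(m^2-m)a_m+(\p_\tau+2m\p_x)a_m-\tfrac ik\p_x^2a_m-\big(im+\tfrac1k\p_x\big)\cN_m(U).
\]
Our leading term is $U^0=\phi+e^\Psi\psi\,e^{i\varphi}$. Here $\psi=(n+1)!\,\chi_{n+1}(x-2\tau)$, $\Psi|_{\tau=0}=0$, and
\[
(\p_\tau+2\p_x)\Psi=\beta|\phi|^2+i\big[\alpha|\phi|^2+\cL(|\phi|^2+e^{2\re\Psi}\psi^2)\big].
\]
We solve first for $\re\Psi\le0$ and then for $\im\Psi$. All derivatives of $\Psi$ are bounded by $k^{o(1)}$. For $\tau\le4^{-n-1}$ the set $2\tau+\supp\chi_{n+1}$ lies in $K_n$, where $|\phi|\ge n!/2$. Therefore
\begin{equation}\label{damp}
\re\Psi\le-\tfrac14|\beta|(n!)^2\min\{\tau,4^{-n-1}\}\qquad\text{if }x-2\tau\in\supp\chi_{n+1}.
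\end{equation}

Let $\cY$ be the class of functions all of whose $\tau$-derivatives have size $k^{o(1)}$ in every $\Sigma^j$. Let $\cZ\subset\cY$ consist of the functions $e^\Psi c$ with $c\in\cY$ supported where $x-2\tau\in\supp\chi_{n+1}$. Let $\cX$ consist of the sums with mode $0$ in $\cY$ and a bounded number of other modes in $\cZ$. The class $\cX$ is preserved by differentiation of the modes and by the trilinear form defining $(\cN_m)$. Since $(n!)^24^{-n}/\log k\to\infty$, \eqref{damp} implies that
\begin{equation}\label{neglig}
\text{elements of $\cZ$ and their derivatives are $O(k^{-\infty})$ if $\tau\ge4^{-n-1}$ or $x\notin K_n$.}
\end{equation}

\subsection{Approximate solutions}\label{ss:wkbA}
We claim that for each $J\ge1$ there is $U\in U^0+k^{-1}\cX$ with $\cR(U)\in k^{-J}\cX$. Suppose this holds for $J=j$. We make three corrections, recomputing $\cR$ after each.
\begin{enumerate}
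\item Add $-\int_0^\tau\cR_0$ to $a_0$. Now $\cR_0\in k^{-j-1}\cY$, and still $\cR\in k^{-j}\cX$.
\item Add $e^\Psi c$ to $a_1$, where $c|_{\tau=0}=0$ and
\[
(\p_\tau+2\p_x)c=2i\psi\,\cL(e^{2\re\Psi}\psi\re c)-e^{-\Psi}\cR_1 .
\]
This is the linearization at $U^0$ of the leading part of $\cR_1$. Solving first for $\re c$ and then for $\im c$ gives $e^\Psi c\in k^{-j}\cZ$. Now $\cR_1\in k^{-j-1}\cZ$. The bound for $\cR_0$ survives, because its nonlinear term carries the factor $1/k$.
\item Add $i\cR_m/(k(m^2-m))\in k^{-j-1}\cZ$ to $a_m$ for $m\ne0,1$. Now $\cR\in k^{-j-1}\cX$.
\end{enumerate}
For $U^0$, the modes $\cR_0$ and $\cR_1$ already carry a factor $k^{-1}$. Step (3) alone therefore starts the induction.

\subsection{Proof of Proposition \ref{prop:abs}}
Let $\tilde u(t,x)$ be the function $U$ just constructed. For fixed $J$ and large $n$, \eqref{hilb} gives
\[
\Gamma[\tilde u]\le Ck\,(n+1)!\,\|e^\Psi\psi\|_{L^\infty}+k^{o(1)}.
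\]
By \eqref{damp}, it follows that $\int_0^{1/k}\Gamma[\tilde u]\,dt\le Cn^2$. Also $\|\tilde u\|_{\Sigma^j}\le k^{j+o(1)}$ for all $j$. Hence $\phi':=\Pi_{n+1}\tilde u(0)$ equals $\tilde u(0)+O(k^{-\infty})$ in $\cS$, and it satisfies the first three conditions in \eqref{level} at level $n+1$.

Let $u'$ be the solution with data $\phi'$. Apply Lemma \ref{lem:stab}(ii) on $[0,1/k]$, with $2q$ in place of $q$, with $L=k^{4q+1}$, and with $J=J(q)$ large. It gives $\|u'-\tilde u\|_{\Sigma^{2q}}\le k^{-1}$. Together with \eqref{frozen} and \eqref{neglig}, this proves the required bounds on $[0,1/k]$, as well as
\[
\|(u'-u)(1/k)\|_{\Sigma^{2q}}\le k^{-1+o(1)}.
\]
Now apply the lemma on $[1/k,T]$, with $u$ as the approximate solution and $L=k^{o(1)}$. We obtain $\|u'-u\|_{\Sigma^q}\le k^{-1/3+o(1)}$ there, and
\[
\int_0^T\Gamma[u']\,dt\le Cn^2+n^4+2\le(n+1)^4.\qquad\qed
\]

\section{Estimates along rays}\label{sec:rays}

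Write $u(t,x)=t^{-1/2}e^{ix^2/4t}v(t,x/t)$. Then $t|u(t,ty)|^2=|v(t,y)|^2$, and the equation becomes
\begin{equation}\label{V}
t\p_tv=\frac{iy}2\cN(v)+\frac1t\big(iv_{yy}+\p_y\cN(v)\big).
\end{equation}
With $V=\cL(|v|^2)$, we have
\begin{equation}\label{dens}
\p_t|v|^2=t^{-2}\big({-2}\im(\bar vv_{yy})+2V_y|v|^2+V\p_y|v|^2\big).
\end{equation}

\begin{defn}\label{def:reg}
Let $t_*\ge1$. A solution of \eqref{V} on $[t_*,\infty)$ is \emph{regular} if $\|v(t)\|_{\Sigma^q}\les_{q,\eta}t^\eta$ for all $q$ and all $\eta>0$. By \eqref{dens}, we then have $|v(t)|^2=\rho+O(t^{-1/2})$ in $\cS$ for some $\rho\in\cS$. We call $\rho$ the \emph{final density} of $v$, and we put $A(y)=\frac12|\beta|y\rho(y)$.
\end{defn}

\subsection{A criterion for regularity}
The next lemma controls high norms whenever the density stays uniformly close to a fixed function. Its essential features are that $C_0$ does not depend on $q$, and that $\delta$ does not depend on $g_*$.

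\begin{lemma}\label{lem:crit}
Let $R\ge1$ and $q\ge9$. There are $C_0=C_0(R)$ and $\delta=\delta(R,q)>0$ with the following property. Let $g_*\in\cS$, and let $v$ solve \eqref{V} on an interval where
\begin{equation}\label{H}
\|\bra y^2v\|_{L^\infty}\le R,\qquad\big\|y|v|^2-g_*\big\|_{L^\infty}\le\delta.
\end{equation}
For a suitable $C_*=C_*(R,q,g_*)\ge1$, put
\[
\Lambda=(C_*+\|v\|_{\Sigma^q})^{1/q},\qquad Y=(1+\|\bra y^qv\|)^{1/q},\qquad\gamma=1+\|v\|_{H^2}^{3/4}.
\]
Then, with $C=C(R,q)$, we have $\gamma\le C\Lambda^{3/2}$ and
\begin{gather}
t\Lambda'\le\Big(\frac{C_0}q+\frac{C\gamma}t\Big)\Lambda,\qquad Y'\le Ct^{-2}\Lambda^{3/2}Y,\label{crit1}\\
\big\|\bra y^4\p_t|v|^2\big\|_{L^\infty}\le Ct^{-2}\Lambda^{2+18/q}.\label{crit2}
\end{gather}
If \eqref{H} holds for all large $t$ and $\Lambda\les t^{1/10}$, then $v$ is regular.
\end{lemma}

\begin{proof}
Put $E=\Lambda^q$ and $g=y|v|^2$. Interpolation and the Moser product estimate give
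\[
\Gamma[v]+\|V\|_{L^\infty}\les\gamma\les\Lambda^{3/2},\qquad\|V\|_{L^\infty}\les\Lambda^{1/2}.
\]
The Gagliardo--Nirenberg inequality on unit intervals gives, after summation,
\begin{equation}\label{wGN}
\|\bra y^{2-2j/q}\p^lv\|_{L^{2q/j}}\le CE^{j/q},\qquad0\le l\le j\le q.
\end{equation}
In particular $\|\p^qg\|\le CE$. Applying the Gagliardo--Nirenberg inequality to $g-g_*$, and taking $C_*$ large, we get
\begin{equation}\label{gsmall}
\|\p^jg\|_{L^{2q/j}}\le C\delta^{1/q}E^{j/q},\qquad1\le j\le q-1.
\end{equation}

To bound the top derivative independently of $q$, write $\p^qg=2y\re(\bar v\p^qv)+G$. By \eqref{wGN}, $\|\p G\|_{L^{2q/(q+1)}}\le CE^{(q+1)/q}$. An integration by parts and \eqref{gsmall} yield
\[
\|\p^qg\|^2\le2RE\|\p^qg\|+|\bra{\p^{q-1}g,\p G}|\le2RE\|\p^qg\|+C\delta^{1/q}E^2.
\]
Thus $\|\p^qg\|\le3RE$ if $\delta$ is small.

Since $[y,\cH]f=\frac1\pi\int f$ is a constant, $\p^j(yV)=\cL\p^jg$ for $j\ge1$. Hence, by \eqref{wGN} and \eqref{gsmall},
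\begin{equation}\label{comm}
\|\p^q(yVv)-yV\p^qv\|\le3(|\alpha|+|\beta|)R^2E+C\delta^{1/q}E\le C_0E
\end{equation}
for small $\delta$, where $C_0=3(|\alpha|+|\beta|)R^2+1$. As $yV$ is real, \eqref{crit1} follows from \eqref{comm}, \eqref{E1} and \eqref{E2}.

Next put $\vartheta=4/(2q-1)$, and note that $\|\bra y^3v\|_{L^\infty}\les\|v\|_{\Sigma^4}\les\Lambda^4$. On a unit interval $I$ containing $y$,
\[
\|v\|_{W^{2,\infty}(I)}\les\|v\|_{L^\infty(I)}^{1-\vartheta}E^\vartheta\les(\bra y^{-2})^{1-3\vartheta}(\Lambda^4\bra y^{-3})^{2\vartheta}\Lambda^{q\vartheta}\le\bra y^{-2}\Lambda^{2+18/q}.
\]
By interpolation, $|v_y|\les\bra y^{-2}\Lambda^{1+9/q}$. Now \eqref{dens} gives \eqref{crit2}.

Under the final hypothesis, \eqref{crit2} shows that $y|v|^2$ converges uniformly to a continuous function vanishing at infinity. So for any $q'\ge9$, condition \eqref{H} holds at large times with $\delta(R,q')$ and a suitable new $g_*$. Since $\gamma\les t^{3/20}$, \eqref{crit1} gives $\|v\|_{\Sigma^{q'}}\les t^{C_0}$ for every $q'$. Interpolation with the $L^2$ bound proves regularity.
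\end{proof}

\subsection{The linearized equation}
For a regular solution $v$, put
\[
\cN'h=Vh+v\cL(2\re\bar vh),\qquad\mathcal Dh=t\p_th-\frac{iy}2\cN'h-\frac1t\big(ih_{yy}+\p_y\cN'h\big).
\]

\begin{lemma}\label{lem:lin}
For every $j$ and $\eta>0$ there is $q$ such that the solution of $\mathcal Dh=F$, $h(t_*)=0$, with $F$ continuous into $\cS$, satisfies
\[
\|h(t)\|_{\Sigma^j}\les t^\eta\sup_{t_*\le t'\le t}\|F(t')\|_{\Sigma^q}.
\]
\end{lemma}

\begin{proof}
Existence follows from \eqref{E0} by parabolic regularization in the original variables. We may assume $\|F\|_{\Sigma^q}\le1$.

Put $r=2\re\bar vh$. In the equation for $r$, all terms with the factor $iy/2$ cancel. Since $\bra yv$ is bounded, there is $C_1\ge1$, independent of $q$, such that
\begin{align*}
t\tfrac d{dt}\|r\|&\le Ct^{-3/4}\|h\|_{H^2}+C,\\
t\tfrac d{dt}\|h\|&\le C_1\|r\|+Ct^{-3/4}\|h\|_{H^2}+C,\\
t\tfrac d{dt}\|\p^qh\|&\le(C_1+1+Ct^{-1/2})\|\p^qh\|+Ct^{1/2}\|h\|+C.
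\end{align*}
In the last line we used \eqref{E0}, and we treated the commutator terms, of size $t^{1/(2q)}\|h\|_{H^{q-1}}$, by interpolation.

For $0<\nu<1$, set $\mathcal E=\|r\|+\nu\|h\|+t^{-C_1-1}\|\p^qh\|$. If $q\ge8(C_1+1)$, then $\|h\|_{H^2}\les_\nu t^{1/4}\mathcal E$. Therefore
\[
t\mathcal E'\le(C_1\nu+C_\nu t^{-1/2})\mathcal E+C,
\]
and $\mathcal E\les t^{C_1\nu}$. It follows that $\|h\|_{H^j}\les t^{C_1\nu+(C_1+1)j/q}\le t^{\eta/2}$ for small $\nu$ and large $q$. Finally, as in \eqref{E2},
\[
t\tfrac d{dt}\|\bra y^jh\|\les t^{-1/2}\|\bra y^jh\|+t^{\eta/2}\|h\|_{H^j}+1,
\]
which gives the weighted bound.
\end{proof}

\subsection{The periodic problem}
At times $t\sim k^2$ the dynamics will be governed by
\begin{equation}\label{P}
s\p_sw=i\lambda\cL(|w|^2)w+\frac isw_{\theta\theta},\qquad\theta\in\T=\R/2\pi\mathbb Z,
\end{equation}
where $\cH$ now denotes the periodic Hilbert transform. We give $\T$ total measure one. The flow conserves $\int_\T|w|^2$.

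\begin{lemma}\label{lem:per}
Let $\bar A\ge1$ and $0<\delta'\le\frac12$. There are an integer $p$ and constants $\kappa,c_1,S>0$ with the following property. Let $a:=|\beta|\lambda\in[1,\bar A]$ and $0<s_0\le\kappa$. Consider smooth data
\[
w(s_0)=1+s_0^a(\zeta e^{-i\theta}+g),\qquad|\zeta|\le\kappa,\quad\|g\|_{H^p}\le\kappa^2.
\]
Then the solution of \eqref{P} exists on $[s_0,\infty)$ and satisfies $\big||w|^2-1\big|\le\delta'$. If $|\zeta|=\kappa$, then the variance of $|w(s)|^2$ on $\T$ is at least $c_1$ for all $s\ge S$.
\end{lemma}

\begin{proof}
The proof of \eqref{comm} applies on $\T$, with $|w|^2$ and $1$ in place of $g$ and $g_*$. It gives $C_2=C_2(\bar A)$ such that
\begin{equation}\label{perhigh}
\|w(s)\|_{H^p}\les s^{C_2}(1+\|w(1)\|_{H^p})\qquad(s\ge1),
\end{equation}
as long as $\big||w|^2-1\big|\le\delta(\bar A,p)$. Fix $p\ge12C_2+3$, and decrease $\delta'$ so that $\delta'\le\delta(\bar A,p)$.

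\emph{Small times.} Write $w=(s/s_0)^{i\lambda\alpha}(1+f)$. Then
\[
s\p_sf=\tfrac isf_{\theta\theta}+i\lambda\cL(2\re f+|f|^2)(1+f).
\]
Put $b=i\lambda(\alpha+i\beta)$, so that $\re b=a$. For $f=f_1e^{-in\theta}+\bar f_2e^{in\theta}$ with $n\ge1$, the linear part reads
\[
sf_1'=-\tfrac{in^2}sf_1+b(f_1+f_2),\qquad sf_2'=\tfrac{in^2}sf_2-b(f_1+f_2).
\]
In the variables $f_1+\frac{ibs}{2n^2}f_2$ and $f_2+\frac{ibs}{2n^2}f_1$, the matrix of this system is $\operatorname{diag}(b-in^2/s,\,in^2/s-b)+O(s)$ for small $s$, uniformly in $n$. The zero mode grows at most logarithmically. Hence the linear propagator from $s'$ to $s\le1$ has norm $O((s/s')^a)$ on $H^p$.

For small $\kappa$, Duhamel's formula now gives $\|f\|_{H^p}\les\kappa s^a$ on $[s_0,1]$, with a nonlinear contribution $O(\kappa^2s^{2a})$. In particular,
\begin{equation}\label{fkappa}
f(\kappa)=\kappa^a\big(\zeta'e^{-i\theta}+O_{H^p}(\kappa^2)\big),\qquad|\zeta'|=|\zeta|.
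\end{equation}

\emph{Large times.} As long as $\big||w|^2-1\big|\le\delta'$, \eqref{perhigh} and interpolation give
\begin{equation}\label{perlate}
\|w\|_{C^2}\le Cs^{1/4},\qquad\big|\p_s|w|^2\big|=2s^{-2}|\im\bar ww_{\theta\theta}|\le Cs^{-7/4}\qquad(s\ge1),
\end{equation}
with $C$ independent of $\kappa$. Choose $S_1$ so that $\int_{S_1}^\infty Cs^{-7/4}ds\le\delta'/2$. Then choose $\kappa$ so small that $\big||w|^2-1\big|\le\delta'/4$ on $[s_0,S_1]$, which is possible by Gronwall's lemma. A continuity argument proves the first assertion.

\emph{Variance.} Let $\varrho=|w|^2$ and $P=-\im\int_\T\bar ww_\theta$. A direct computation gives
\[
sP'=a\big\||\p_\theta|^{1/2}\varrho\big\|^2\ge0.
\]
If $|\zeta|=\kappa$, then \eqref{fkappa} implies $P\ge c:=\frac12\kappa^{2\bar A+2}$ for $s\ge\kappa$. The function $w$ never vanishes, so its winding number remains zero. Thus, with $\bar\varrho=\int_\T\varrho$,
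\[
c\le P=-\int_\T(\varrho-\bar\varrho)\,\p_\theta\arg w\le Cs^{1/4}\|\varrho(s)-\bar\varrho\|\qquad(s\ge1).
\]
Use this at $s=S$. By \eqref{perlate}, $\|\varrho(s)-\bar\varrho\|\ge cC^{-1}S^{-1/4}-CS^{-3/4}$ for all $s\ge S$. The right side is positive for large $S$.
\end{proof}

\section{Amplification of a distant wave packet}\label{sec:amp}

Let $d(\mu,\nu)=\sup\{\int f\,d(\mu-\nu):\|f\|_{W^{1,\infty}}\le1\}$. This is a complete metric for weak convergence of finite nonnegative measures. For solutions of \eqref{V} on $[t_*,\infty)$, set
\[
d_N(v,v')=\|v(t_*)-v'(t_*)\|_{\Sigma^N}+\sup_{t\ge t_*}d\big(|v(t)|^2,|v'(t)|^2\big).
\]

\begin{prop}\label{prop:amp}
For every $B\ge1$ there is $c_B>0$ with the following property. Let $v$ be regular, with $\bra y^4\rho\le B$. Let $A_*>N\ge2$, and let $\Omega$ be an open subset of $\{A_*<A<A_*+\frac12\}$. Then there are regular solutions $v_k$, with final densities $\rho_k$, such that as $k\to\infty$,
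\begin{gather}
d_N(v_k,v)\to0,\label{amp1}\\
\rho_k\le(1+\mathbf 1_\Omega)\rho+o(1)\bra y^{-4}\quad\text{uniformly in }y,\label{amp2}\\
\int\rho_k^2\ge\int\rho^2+c_B\int_\Omega\rho^2-o(1).\label{amp3}
\end{gather}
\end{prop}

\subsection{Setup}
The number $\ve\in(0,\frac1{10})$ is determined in Section \ref{ss:inner} by a condition that involves only $B$. Put
\[
t_0=k^{2-\ve},\qquad t_1=k^{2+\ve},\qquad s_0=k^{-\ve}.
\]
In Lemma \ref{lem:crit}, take $R=2\sqrt B$, $g_*=y\rho$, and $q\ge100C_0$ so large that
\begin{equation}\label{qchoice}
(1+2\ve C_0/q)(2+18/q)\le2+\ve/2.
\end{equation}
Apply Lemma \ref{lem:per} with $\bar A=1+|\beta|B$ and $\delta'=\min\{\frac12,\delta/(2B)\}$. The resulting $\kappa$ and $c_1$ depend only on $B$.

We may assume $\Omega\neq\emptyset$. Its closure is a compact subset of $(0,\infty)$. Fix $\psi\in C_c^\infty(\Omega)$ with $0\le\psi\le1$ and $\int_{\{\psi=1\}}\rho^2\ge\frac12\int_\Omega\rho^2$. From now on $k$ is large depending on all of these objects and on $v$.

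\subsection{The interval $[t_*,t_0]$}
Put $\varphi=-ky+k^2/t$, $z=y-2k/t$ and $D=t\p_t-\frac{2k}t\p_y$. Thus $D$ is $t\p_t$ at fixed $z$. Up to the error in Section \ref{ss:osc}, the residual of $U=\sum a_me^{im\varphi}$ in \eqref{V} has modes
\begin{multline}\label{resB}
\cR_m=i(m^2-m)\frac{k^2}ta_m+\Big(t\p_t-\frac{2mk}t\p_y-\frac it\p_y^2\Big)a_m\\
-\Big(\frac i2\big((1-m)y+mz\big)+\frac1t\p_y\Big)\cN_m(U).
\end{multline}

\emph{Function classes.} Let $\omega(t)=(\max\{t,k\}/k^2)^{A_*}\le k^{-\ve}$. We define three classes by requiring, for all $j,l,M$,
\begin{align*}
\cY:&\quad|(t\p_t)^j\p_y^lf|\le k^{o(1)}\bra y^{-M},\\
\cZ:&\quad|D^j\p_y^lf|\le k^{o(1)}\omega(t)\bra z^{-M},\\
\cZ':&\quad|D^j\p_y^lf|\le k^{o(1)}\omega(t)\bra z^{-M}\bra{k/t}^{-M}.
\end{align*}
In $\cZ$ and $\cZ'$ we also require that $f=0$ when $t\ge2\sqrt k$ and $z\notin\supp\psi$. Let $\cX$ consist of the sums with mode $0$ in $\cY$, mode $1$ in $\cZ$, and a bounded number of other modes in $\cZ'$.

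Regularity and \eqref{V} give $v\in\cY$. Since $y-z=2k/t$,
\[
\cY\cdot\cZ\subset\cZ'\subset k^{-\ve}\cY,\qquad\cZ\cdot\cZ\subset k^{-\ve}\cZ.
\]
For $f\in\cY$ we have $|(t\p_t)^j\p_y^l\cL f|\le k^{o(1)}\bra y^{-1-l}$, and for $f\in\cZ$ the same holds with $D$ and $z$. Multiplication by either kind of function therefore preserves each class. Multiplication by the first kind gains a factor $\bra{k/t}^{-1}$ on $\cZ$.

Each monomial in $\cN_m$ is one of two types. Either it is such a multiplier times a coefficient of mode $m$, or it is a pointwise product lying in $\cZ'$. Consequently, all terms of \eqref{resB} except the first map $\cX$ into $\cX$. A monomial with at least two factors of nonzero mode gains an additional $k^{-\ve}$.

\emph{The equation for mode $1$.} Put $Q=\cL(|v|^2)+(\alpha+i\beta)|v|^2$. The linearization of $\cR_1$ at $v$ with respect to $a_1$ is
\begin{equation}\label{lin1}
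Dh-\tfrac it\p_y^2h-\tfrac{iz}2Qh-\tfrac1t\p_y(Qh).
\end{equation}
Let $0\le\chi\le1$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $h\in\cZ$, expression \eqref{lin1} agrees modulo $k^{-1/2}\cZ$ with
\[
\mathcal Ph=Dh-\chi\Big(\frac t{\sqrt k}\Big)\frac it\p_y^2h-\Big(1-\chi\Big(\frac t{2\sqrt k}\Big)\Big)\frac{iz}2Qh.
\]

We solve $\mathcal Ph=F\in\cZ$ backward from $t_0$. For $t\ge2\sqrt k$ this is an ordinary differential equation at fixed $z\in\supp\psi$. The rate $\re(\frac{iz}2Q)=\frac12|\beta|z|v|^2$ is nonnegative, and it equals $A(z)+O(k/t)$ for $t\ge k$. So the propagator from $t'$ back to $t\le t'$ is $O(\omega(t)/\omega(t'))$, and its $z$-derivatives cost $k^{o(1)}$. For $t\le2\sqrt k$, the weight $\omega$ is constant and the propagator is $e^{i\sigma\p_z^2}$ with $|\sigma|\le1$, which is bounded on $\cS$.

It follows that $h\in\cZ$, provided that $h(t_0)$ is supported in $\{z\in\supp\psi\}$ and has size $k^{o(1)}\omega(t_0)$ in every $C^l$. The bounds on $D^jh$ follow from the equation.

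\emph{Iteration.} Let $U^0=v+h^0e^{i\varphi}$, where
\[
\mathcal Ph^0=0,\qquad h^0(t_0,y)=\kappa\,\psi(z)\,s_0^{A(z)}\,v(t_0,y).
\]
Then $h^0\in\cZ$ and $\cR(U^0)\in\cX$, and the modes $\cR_0,\cR_1$ carry a factor $k^{-\ve}$. Suppose that $U\in U^0+k^{-\ve}\cX$ and $\cR(U)\in k^{-j\ve}\cX$ with $j\ge1$. We make three corrections, as in Section \ref{ss:wkbA}.
\begin{enumerate}
\item Add to $a_0$ the solution of $\mathcal Dh=-\cR_0$, $h(t_*)=0$. It lies in $k^{-j\ve}\cY$, by Lemma \ref{lem:lin} and the equation. Now $\cR_0\in k^{-(j+1)\ve}\cY$.
\item Add to $a_1$ the solution of $\mathcal Ph=-\cR_1$, $h(t_0)=0$. Now $\cR_1\in k^{-(j+1)\ve}\cZ$. The bound for $\cR_0$ survives, since every new monomial in $\cN_0$ has two factors of nonzero mode.
\item Add $it\cR_m/(k^2(m^2-m))\in k^{-(j+1)\ve}\cZ'$ to $a_m$ for $m\ne0,1$. Now $\cR\in k^{-(j+1)\ve}\cX$.
\end{enumerate}
Step (3) alone starts the induction. So for any $J$ we obtain $U\in U^0+k^{-\ve}\cX$ with $\cR(U)\in k^{-J\ve}\cX$.

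\emph{The exact solution.} Regard $U$ as a function of $(t,y)$, and let $\tilde u=t^{-1/2}e^{ix^2/4t}U(t,x/t)$. Both $U$ and $(\frac{iy}2+\frac1t\p_y)U$ are uniformly bounded. The nonzero modes of $|U|^2$ lie in $\cZ'$, so $\|\p_y\cL(|U|^2)\|_{L^\infty}\les t$. Hence $\Gamma[\tilde u]\les1/t$.

Thus Lemma \ref{lem:stab}(ii) applies on $[t_*,t_0]$ with $L=k^C$, where $C$ does not depend on $J$. Fix $J$ large, and let $v_k$ be the solution of \eqref{V} with $v_k(t_*)=U(t_*)$. Then
\begin{equation}\label{outer}
\sup_{t_*\le t\le t_0}\|v_k-U\|_{\Sigma^q}\le k^{-2}.
\end{equation}
At $t=t_*$ we have $a_0=v$, and the modes in $\cZ'$ are $O(k^{-\infty})$. Therefore
\begin{equation}\label{early}
\|(v_k-v)(t_*)\|_{\Sigma^N}\le k^{N-A_*+o(1)},\qquad\sup_{t_*\le t\le t_0}\|v_k-v\|\le k^{-\ve+o(1)}.
\end{equation}

Let $\Lambda$ and $Y$ be the quantities of Lemma \ref{lem:crit} for $v_k$. At $t_0$, condition \eqref{H} holds strictly, $\Lambda\le k$, and $Y\le k^{o(1)}$. Since $k^{3/2}/t_0\to0$, \eqref{crit1} shows that
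\begin{equation}\label{LamY}
\Lambda(t)\le2k(t/t_0)^{C_0/q},\qquad Y(t)\le k^{o(1)}
\end{equation}
for $t\ge t_0$, as long as \eqref{H} continues to hold.

\subsection{The interval $[t_0,t_1]$}\label{ss:inner}
For each $y$, let $\mathcal U(s,y,\theta)$ solve the periodic problem
\[
s\p_s\mathcal U=\frac{iy}2\cL_\theta(|\mathcal U|^2)\mathcal U+\frac is\mathcal U_{\theta\theta},\qquad\mathcal U(s_0)=\sum_ma_m(t_0,y)e^{im(1/s_0-\theta)}.
\]
Put $c=a_0(t_0,y)$, $\lambda=y|c|^2/2$ and $z=y-2k/t_0$.

If $z\notin\supp\psi$, then $\mathcal U=c\,(s/s_0)^{i\lambda\alpha}$. If $z\in\supp\psi$, then $y\in\Omega$ and $w=\mathcal U/c$ solves \eqref{P}, with $a=|\beta|\lambda=A(z)+O(k^{-\ve+o(1)})$. Since $A(z)<A_*+\frac12$, we have in every $H^p(\T)$
\[
w(s_0)=1+s_0^a\big(\kappa\psi(z)e^{i/s_0}e^{-i\theta}+O(k^{-\ve/2+o(1)})\big).
\]
So Lemma \ref{lem:per} applies. For all $s\ge s_0$ it gives
\begin{equation}\label{Udens}
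\big||\mathcal U|^2-\rho\big|\le\delta'\mathbf 1_\Omega\,\rho+o(1)\bra y^{-4}.
\end{equation}
The mean $\bar\rho(y)=\int_\T|\mathcal U|^2$ is independent of $s$, and $\bar\rho=\rho+o(1)$ in $\cS$.

In the rest of this subsection, a constant $C$ in an exponent depends only on $B$. We claim that
\begin{equation}\label{Uder}
\bra y^{40}|\p_y^j\p_\theta^l\mathcal U|\le k^{C\ve}\qquad(j+l\le4,\ k^{-\ve}\le s\le k^\ve).
\end{equation}
This is clear if $z\notin\supp\psi$. Otherwise $|y||\mathcal U|^2\le2B$, and the Moser estimate gives $s\frac d{ds}\|\mathcal U\|_{H^l_\theta}\le C_lB\|\mathcal U\|_{H^l_\theta}$. This settles $j=0$. For $j\ge1$, the function $\p_y^j\p_\theta^l\mathcal U$ solves the linearized equation, whose propagator on $L^2(\T)$ is bounded by $(s/s')^{CB}$. The source involves only lower derivatives, and the data are $k^{o(1)}$. Induction on $j$, and on $l$ for fixed $j$, proves \eqref{Uder}.

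Define
\[
\tilde v(t,y)=\exp\Big(\frac{i\beta y}2\,\cH\bar\rho(y)\log\frac t{t_0}\Big)\,\mathcal U(t/k^2,y,ky).
\]
By \eqref{hilb}, applied to each Fourier mode in $\theta$,
\[
\cL(|\tilde v|^2)=\cL_\theta(|\mathcal U|^2)\big|_{\theta=ky}+\beta\cH\bar\rho+O_{L^2}(k^{-1+C\ve}).
\]
All other error terms in \eqref{V} carry a factor of at most $k/t$. Hence $\tilde v$ solves \eqref{V} up to $O_{L^2}(k^{-1+C\ve})$, and $\tilde v(t_0)=U(t_0)$.

Let $h=v_k-\tilde v$. While \eqref{H} holds and $t\le t_1$, \eqref{LamY} and \eqref{Uder} give
\[
\|v_k\|_{H^2}+\|\tilde v\|_{H^2}\le k^{2+C\ve},\qquad\|\bra y^{30}h\|\le k^{C\ve}.
\]
By \eqref{diff} and \eqref{E0},
\[
t\tfrac d{dt}\|h\|\le\big(CB+t^{-1}k^{3/2+C\ve}\big)\|h\|+k^{-1+C\ve}.
\]
For small $\ve$, this and \eqref{outer} yield $\|h\|\le k^{-1+C\ve}$. Interpolating, we find
\begin{equation}\label{inner}
\|\bra y^2h\|_{L^\infty}\les\|\bra y^3h\|^{3/4}\|h\|_{H^2}^{1/4}\le k^{-\frac{27}{40}+\frac12+C\ve}\le k^{-1/10}.
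\end{equation}
We fix $\ve=\ve(B)$ so that these last two steps are valid. By \eqref{Udens} and \eqref{inner}, condition \eqref{H} is strictly improved. Therefore \eqref{H} and \eqref{inner} hold on all of $[t_0,t_1]$.

\subsection{The interval $[t_1,\infty)$ and conclusion}
While \eqref{H} holds, \eqref{crit2}, \eqref{LamY} and \eqref{qchoice} give
\begin{equation}\label{late}
\big\|\bra y^4\big(|v_k(t)|^2-|v_k(t_1)|^2\big)\big\|_{L^\infty}\les t_1^{-1}k^{2+\ve/2}=k^{-\ve/2}\qquad(t\ge t_1).
\end{equation}
So \eqref{H} holds for all $t\ge t_0$, and $v_k$ is regular by Lemma \ref{lem:crit}. Its final density satisfies
\[
\rho_k(y)=|\mathcal U(k^\ve,y,ky)|^2+o(1)\bra y^{-4}.
\]
With \eqref{Udens}, this proves \eqref{amp2}.

If $G(y,\theta)$ has mean zero in $\theta$, an integration by parts gives
\[
\Big|\int f(y)G(y,ky)\,dy\Big|\les k^{-1}\|f\|_{W^{1,\infty}}\int\sup_\theta(|G|+|\p_yG|)\,dy.
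\]
Take $G=|\mathcal U|^2-\bar\rho$. By \eqref{Uder}, \eqref{inner} and \eqref{late}, we get $\sup_{t\ge t_0}d(|v_k|^2,\rho)\to0$. Together with \eqref{early}, this proves \eqref{amp1}.

Applying the same estimate to $|\mathcal U|^4$ minus its mean gives
\[
\int\rho_k^2=\int_\R\int_\T|\mathcal U(k^\ve,y,\theta)|^4+o(1).
\]
By Lemma \ref{lem:per}, the inner integral is at least $\bar\rho^2+c_1|c|^4\mathbf 1_{\{\psi(z)=1\}}$. This proves \eqref{amp3} with $c_B=c_1/2$, and completes the proof of Proposition \ref{prop:amp}.\qed

\section{Proof of the main theorems}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:scat}}
We first show that any bounded range of sufficiently high values of $A$ can be almost emptied. Primes and subscripts on $\rho$ and $A$ indicate the solution to which they belong.

\begin{lemma}\label{lem:gap}
Let $v$ be regular, let $I\Subset(0,\infty)$ be an open interval, let $2\le N<a<b$, and let $\eta>0$. There is a regular $v'$ such that
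\[
d_N(v,v')<\eta,\qquad|\{y\in I:a<A'(y)<b\}|<\eta.
\]
\end{lemma}

\begin{proof}
Choose $B$ larger than $1$, than $\|\bra y^4\rho\|_{L^\infty}$, and than $\sup_I4(b+1)\bra y^4/(|\beta|y)$. Let $\mathcal F$ be the set of regular $v'$ with $d_N(v,v')<\eta$ and $\|\bra y^4\rho'\|_{L^\infty}<B$. It contains $v$, and $\int(\rho')^2$ is bounded on it. Take $v'\in\mathcal F$ for which this integral is within $\nu$ of its supremum.

For $a\le A_*\le b$, apply Proposition \ref{prop:amp} to $v'$ and $\Omega=I\cap\{A_*<A'<A_*+\frac12\}$. By \eqref{amp1}, \eqref{amp2} and the choice of $B$, the resulting solutions belong to $\mathcal F$ for large $k$. Hence \eqref{amp3} gives $c_B\int_\Omega(\rho')^2\le\nu$.

On $\Omega$ we have $\rho'\ge2a/(|\beta|\sup I)$, and at most $4b+1$ such sets cover $I\cap\{a<A'<b\}$. It remains to take $\nu$ small.
\end{proof}

\begin{prop}\label{prop:instab}
Let $v_0$ be regular, with $\max A_0>N\ge2$, and let $\eta>0$. There is a solution $v$ with $v(t_*)\in\cS$ and $d_N(v,v_0)\le\eta$, such that $|v(t)|^2dy$ converges weakly to a measure with nonzero singular part.
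\end{prop}

\begin{proof}
Fix $a_1\in(N,\max A_0)$, and an open interval $I\Subset(0,\infty)$ containing a point where $A_0>a_1$. Put
\[
a_j=a_1+j-1,\qquad b_j=2^ja_{j+1},\qquad\Phi_j(v)=\int_I(A-a_j)_+\,dy.
\]
Each $\Phi_j$ is lower semicontinuous under weak convergence of final densities, being the supremum of $\int f(A-a_j)$ over $f\in C_c(I)$ with $0\le f\le1$. Also $\Phi_1(v_0)>0$.

Given $v_{j-1}$, let $v_j$ be provided by Lemma \ref{lem:gap} with parameters $(N+j-1,a_j,b_j,\eta_j)$. Put $E_j=\{y\in\bar I:A_j(y)\ge b_j\}$. If $\eta_j$ is small enough, then
\[
\int_{E_j}A_j\ge\Phi_j(v_j)-b_j\eta_j\ge(1-2^{-j})\Phi_j(v_{j-1}),\qquad\Phi_{j+1}(v_j)\ge(1-2^{-j})\int_{E_j}A_j.
\]
Since $\prod(1-2^{-j})>0$, there is $c>0$ such that $\int_{E_j}\rho_j\ge c$ for all $j$.

We also take $\eta_j\le2^{-j}$ so small that $d_N(v_j,v_{j-1})\le2^{-j}\eta$. The masses $\int\rho_j$ are then bounded, so $|E_j|\les2^{-j}$. Choose a Lipschitz function $f_j$ with $\mathbf 1_{E_j}\le f_j\le1$ and $|\supp f_j|\les2^{-j}$. Finally, we require that $\eta_l\|f_j\|_{W^{1,\infty}}\le2^{-l}c$ for all $l>j$. Only finitely many conditions are imposed on each $\eta_l$.

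The data $v_j(t_*)$ converge in $\cS$. Let $v$ be the solution with the limiting data. By continuous dependence, $v_j(t)\to v(t)$ in $L^2$ for each $t$. Hence $d_N(v,v_0)\le\eta$, and
\[
\sup_{t\ge t_*}d\big(|v(t)|^2,|v_j(t)|^2\big)\le\sum_{l>j}\eta_l.
\]
It follows that $|v(t)|^2dy$ converges weakly to $\mu:=\lim_j\rho_j\,dy$. Moreover, $\mu(\supp f_j)\ge\int f_j\,d\mu\ge c/2$ for all $j$. The set $\limsup_j\supp f_j$ thus has Lebesgue measure zero and $\mu$-measure at least $c/2$.
\end{proof}

It remains to produce $v_0$. Let $N\ge2$. Take $W_0\in C_c^\infty((1,2))$ with $\frac12|\beta|\|W_0\|_{L^\infty}^2>N+1$ and with $\|W_0\|$ as small as we wish. Solve \eqref{V} with $v_0(t_*)=W_0$.

Apply Lemma \ref{lem:crit} with $R=1+\|\bra y^2W_0\|_{L^\infty}$, $g_*=y|W_0|^2$ and $q\ge10C_0$. If $t_*$ is large, then \eqref{crit1} and \eqref{crit2} give
\[
\Lambda(t)\le2\Lambda(t_*)(t/t_*)^{1/10},\qquad\big\|\bra y^4(|v_0(t)|^2-|W_0|^2)\big\|_{L^\infty}\les t_*^{-1}
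\]
as long as \eqref{H} holds, and hence for all $t\ge t_*$. So $v_0$ is regular and $\max A_0>N$. The corresponding solution of \eqref{kdnls} has $H^N$ norm $O(\|W_0\|)+O(t_*^{-1})$ at time $t_*$.

Now apply Proposition \ref{prop:instab} with $\eta$ small, return to the original variables, and translate time by $t_*$. The translation does not change the weak limit of $t|u(t,ty)|^2dy$. This proves the assertions on $\mu$ and on $\|\phi\|_{H^N}$.

If \eqref{nodecay} failed, then $t|u(t,t\,\cdot)|^2$ would be bounded in $L^{p/2}$ along a sequence $t\to\infty$, and $\mu$ would be absolutely continuous. If \eqref{noscat} failed, we would have $\mu=\frac12|W(y/2)|^2dy$. Both are impossible.\qed

\subsection{Proof of Theorem \ref{thm:blow}}
We keep $\beta<0$ and use the notation of Section \ref{sec:abs}. For large $n_0$, put
\[
T=k_{n_0}^{-5},\qquad\phi_{n_0}=\Pi_{n_0}\big(n_0!\,\chi_{n_0}e^{ik_{n_0}x}\big).
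\]
Then $T\|\phi_{n_0}\|_{H^2}^2\to0$ as $n_0\to\infty$. Since $\Gamma[u]\les\|u\|_{H^2}^2$, \eqref{E1} shows that the corresponding solution $u_{n_0}$ is of level $n_0$.

Apply Proposition \ref{prop:abs} repeatedly, with $q=q_n\to\infty$ so slowly that $n\ge n(q_n)$. We obtain solutions $u_n$ of level $n$. Since $\sum k_n^{-1/4}<\infty$, they converge in $C([t,T],\cS)$ for every $t>0$, and their limit $u$ is a solution on $(0,T]$. They also converge in $C([0,T],C^\infty(\R\setminus K))$. So $u(t)$ has a limit in $C^\infty(\R\setminus K)$ as $t\downarrow0$.

The same proposition gives $\|u(1/k_{n+1})-u_n(0)\|\to0$. For each $x_0\in K$, \eqref{level} implies
\[
\int_{|x-x_0|\le4^{-n}}|u_n(0,x)|^2dx\ge\tfrac12(n!)^24^{-n}\longrightarrow\infty.
\]
Hence $u$ is unbounded in $L^2$ near every point of $K$. By the monotonicity in \eqref{mass}, $\|u(t)\|\to\infty$ as $t\downarrow0$.

Finally, let $\beta>0$. Carry out this construction with $-\beta$ and $-K$ in place of $\beta$ and $K$. Then $\overline{u(T-t,-x)}$ solves \eqref{kdnls} on $[0,T)$ and has all the stated properties.\qed

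\end{document}
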